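# The high-SNR capacity of the half-duplex Gaussian parallel relay channel, beyond the cut-set bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rezaei, Oveis Gharan and Khandani proved that successive relaying with dirty paper coding is within $O(1/\log P)$ of the capacity of the half-duplex Gaussian parallel relay channel. We determine the $1/\log P$ term of the capacity. We also show that the next term has order $\log\log P/\log^2P$ and that the cut-set bound fails at exactly this order, except in an explicit band of channel gains. The coefficient of this next term is found exactly when the second hop is the bottleneck or the relays do not hear each other, and within an explicit factor otherwise. Inside the exceptional band, successive relaying is within $O(1/P)$ of capacity. If there is also no inter-relay link, it is exactly optimal for all large $P$.

## 1. Model and previous results

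We use the model of [1]. The source has power $P$ and relay $i$ has power $\gamma_iP$. The constants $\gamma_i>0$, the nonzero gains $h_{0i},h_{i3}$ and the inter-relay gain $h_{12}$ are fixed. Write $\bar i=3-i$. Rescale the relay inputs to have power $P/2$ and absorb signs. Then

$$Y_i=\sqrt{a_i}\,X_0+g_iX_{\bar i}+Z_i\quad(i=1,2),\qquad Y=\sqrt{b_1}\,X_1+\sqrt{b_2}\,X_2+Z,$$

where $a_i=h_{0i}^2$, $b_i=2\gamma_ih_{i3}^2$ and $g_i^2=2\gamma_{\bar i}h_{12}^2$. The noises are independent standard Gaussians.

Each of the $n$ channel uses is assigned a state in advance, in any order. In state $i\in\{1,2\}$, relay $i$ listens and relay $\bar i$ transmits. In state 3 both listen, and in state 4 both transmit. A listening relay sends zero. A transmitting relay observes nothing and sends a function of its past observations. Power is averaged over time, the uniform message $W$ and the noise.

Let $C$ be the capacity and $C_{\rm cut}$ the cut-set bound of [1], both optimized over schedules. Rates are in nats, and

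$$L=\tfrac12\ln P .$$

Asymptotic notation refers to $P\to\infty$. Implied constants, and generic constants $c>0$, depend only on the channel parameters and never on $n$ or the code.

Let $t_k$ be the fraction of time in state $k$. Let $nPE_k$ be the source energy in state $k$, and $nPF_i$ the energy of relay $i$ in state 4. Put

$$\phi(t,x)=\tfrac t2\ln(1+x/t),\qquad A_i=\phi(t_i,a_iPE_i),\qquad B_i=\phi\big(t_{\bar i},\,b_iP(\tfrac12-F_i)\big).$$

Successive relaying with dirty paper coding [1, 2] achieves

$$R_{\rm DPC}=\max\{\min(A_1,B_1)+\min(A_2,B_2):\ t_1+t_2=E_1+E_2=1,\ F_1=F_2=0\}.$$

**Previous results.** The sharpest high-SNR result I know for general gains is [1, Theorem 8]:

$$R_{\rm DPC}\le C\le C_{\rm cut}=R_{\rm DPC}+O(1/L).$$

When each node has the same power limit in every state, the capacity is known in two special cases:

- $h_{12}=0$ and the products of the link capacities of the two hops are equal (Bagheri, Motahari and Khandani [3], extending work of Xue and Sandhu);
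- all four hop links have the same SNR, at least 1 (Hong and Caire [4]).

Constant-gap approximations for all gains appear in [3, 5].

Converses that beat the cut-set bound are known for a single relay [6, 7, 8], for diamond networks with a noiseless second hop [9, 10], and for diamond networks with a noiseless first hop [11, 12]. They do not cover the present network, in which both hops are noisy and the relays can interact.

## 2. New results

Put $a_3=a_1+a_2$, $b_3=b_1+b_2$, $\alpha_k=\frac12\ln a_k$ and $\beta_k=\frac12\ln b_k$. Let $\alpha=(\alpha_1+\alpha_2)/2$ and $\beta=(\beta_1+\beta_2)/2$.

**Regime A: $\alpha<\beta$.** Label the relays so that $a_1\ge a_2$, and set

$$\lambda=\alpha_3-\alpha,\qquad \mu=\alpha_1-\alpha,\qquad e_i=\tfrac14\ln(b_i/a_i).$$

**Regime B: $\alpha>\beta$.** Label the relays so that $b_1\ge b_2$, and set

$$\lambda=\beta_3-\beta,\qquad \mu=\beta_1-\beta,\qquad \tau_0=\sqrt{1-\frac{b_1b_2}{a_1a_2}},\qquad \tau_1=\frac{\mu}{2\lambda+\mu},$$

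$$\tau=\min(\tau_0,\tau_1),\qquad s_1=1+\tau,\qquad s_2=1-\tau,\qquad e_i=\tfrac14\ln(a_is_i/b_i).$$

In both regimes $\lambda>0$ and $\mu\ge0$. Define

$$\delta=e_1+e_2,\qquad C_*=L+\min(\alpha,\beta)+\frac{\lambda\delta+\mu e_1}{L},\qquad \ell=\frac{\delta\ln L}{2L^2}.$$

We have $\delta>0$, except in regime B with $\tau_0\le\tau_1$, where $\delta=0$.

**Theorem 1.** The following hold up to additive errors $O(L^{-2})$.

| Case | Capacity | Cut-set bound |
|---|---|---|
| A, $h_{12}=0$ | $C=C_*-(2\lambda+\mu)\ell$ | $C_*$ |
| A, $h_{12}\ne0$ | $C_*-\lambda(1+a_1/g_1^2)\ell\le C\le C_*-\lambda\ell$ | $C_*$ |
| B, any $h_{12}$ | $C=C_*-(\lambda+\mu)\ell$ | $C_*-\mu\ell$ |

In particular, $C_{\rm cut}-C=\Theta(\log\log P/\log^2P)$ whenever $\delta>0$.

**Theorem 2.**

1. If $\delta>0$, then $C-R_{\rm DPC}=\Theta(1/L)$. Every scheme using only states 1 and 2 loses $\Omega(1/L)$. In regime A, $C-R_{\rm DPC}\sim\lambda\delta/L$, and the four-state scheme SSRD of [1] also loses $\Omega(1/L)$.
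2. In regime B with $\tau_0<\tau_1$, we have $C=R_{\rm DPC}+O(1/P)$. If also $h_{12}=0$, then $C=R_{\rm DPC}$ for all sufficiently large $P$.
3. In the remaining cases, $\alpha=\beta$ or $\tau_0=\tau_1$, we have $C=R_{\rm DPC}+O(L^{-2})$.

Part 2 concerns the open set of gains $1<a_1a_2/(b_1b_2)<1/(1-\tau_1^2)$.

I do not determine the exact coefficient of $\ell$ in the second row of Theorem 1. The two bounds on it approach each other as $|h_{12}|\to\infty$.

## 3. Cut bounds

The function $\phi$ is concave, and for every $v>0$,

$$\phi(t,x)\le \frac t2(\ln v-1)+\frac{t+x}{2v}.\tag{1}$$

If $x=O(P)$, the choices $v=P$ and $v=P^2$ give $\phi(t,x)\le tL+O(1)$ and $\phi(t,x)=O(tL+1/P)$.

Fix any code and put $R=I(W;Y)/n$, where $Y$ now denotes the whole received sequence. By Fano's inequality it suffices to bound $R$. Let $V_i$ be the whole sequence observed by relay $i$. Use the normalized entropy

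$$\mathsf h(U|K)=\tfrac1n\big[h(U|K)-\tfrac12(\dim U)\ln 2\pi e\big].$$

Each received symbol contains fresh unit noise, so $\mathsf h(U|W)\ge0$ for every collection $U$ of received symbols.

**Lemma 1.** For $i=1,2$,

$$R\le\mathsf h(V_1,V_2)\le A_1+A_2+\phi(t_3,a_3PE_3),\tag{2}$$

$$R\le\mathsf h(V_i,Y)\le A_i+B_{\bar i}+\phi(t_3,a_iPE_3)+\phi(t_4,b_{\bar i}PF_{\bar i})+\varepsilon_i,\tag{3}$$

$$R\le\mathsf h(Y)\le B_1+B_2+\phi\big(t_4,b_3P(F_1+F_2)\big),\tag{4}$$

where $\varepsilon_i=\phi(t_i,\,a_iPE_i+t_ig_i^2/b_{\bar i})-A_i$.

*Proof.* The left inequalities follow from data processing. For the right ones, apply the chain rule in time order and subtract from each symbol a function of the conditioning variables. A group of $tn$ residuals with total second moment at most $n(t+x)$ contributes at most $\phi(t,x)$.

For (2), subtract the relay signals. In state 3, rotate $(Y_1,Y_2)$ into $\sqrt{a_3}X_0$ plus noise and a pure noise coordinate. For (3), subtract $\sqrt{b_i}X_i$ from $Y$, and in state $i$ subtract $g_iY/\sqrt{b_{\bar i}}$ from $Y_i$. For (4), use Cauchy–Schwarz in state 4. ∎

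The same computations with one letter per state bound the four cuts defining $C_{\rm cut}$. So deductions that use only these upper bounds also apply to $C_{\rm cut}$.

Every converse below is trivial unless $R\ge L+\min(\alpha,\beta)-O(1/L)$, and we assume this. Since $\varepsilon_i=O(1)$, Lemma 1 gives

$$R\le L\min\{1-t_4,\ 1-|t_1-t_2|,\ 1-t_3\}+O(1).$$

Also $A_i\le t_iL+\frac{t_i}2\ln(E_i+1/P)+O(1)$, which can be inserted in (2). Hence

$$t_3,\ t_4,\ |t_1-t_2|=O(1/L),\qquad E_1,E_2\ge c.\tag{5}$$

It follows that $\varepsilon_i=O(1/P)$ and

$$B_i\le t_{\bar i}L+\beta_i/2+O(1/L).\tag{6}$$

Write $\Delta=C_*-R$. We will also use the following bound, for fixed $c>0$, $w\ge0$ and all real $r$:

$$ce^{-2r}+\frac{wr}{L}\ \ge\ \frac{w\ln L}{2L}-O(1/L).\tag{7}$$

To see it, put $r=\frac12\ln L+y$ and note that $ce^{-2y}+wy$ is bounded below.

## 4. Achievability

We use many blocks with independent Gaussian codebooks. Each forwarding step is delayed by one block, which costs no rate in the limit. We need three standard facts.

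- **Dirty paper coding [13].** Gaussian interference known to the encoder causes no rate loss. The transmitted signal is asymptotically orthogonal to that interference.
- **Nearest-neighbour decoding [14].** A Gaussian codebook achieves $\frac12\ln(1+\mathrm{SNR})$ against additive noise that is independent of the codebook and has the stated limiting empirical power.
- **Compress-and-forward [15, 16].** Let $\hat Y_i$ be $Y_i$ plus independent Gaussian noise. A decoder holding $Y'$, the other observation or its quantization, recovers $\hat Y_i$ from an index of rate $I(Y_i;\hat Y_i|Y')$. It can then decode at rate $I(X_0;\hat Y_i,Y')$. Without side information the index rate is $I(Y_i;\hat Y_i)$.

Put $\omega=L\ell$, and let $\kappa$ be a large constant. For large $P$, the $O(1/L)$ terms in the feasibility conditions below have constants independent of $\kappa$.

### 4.1 Regime A

Take $t_4=0$ and $E_k=t_k$, and put $d=t_1-t_2$. For constants $k_1,k_2$ chosen below, set

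$$dL=e_1-k_1\omega-\kappa/L,\qquad t_3L=\delta-(k_1+k_2)\omega-2\kappa/L.$$

In state $i$ the source sends relay $i$ a message of rate $A_i$ by dirty paper coding, and the relay forwards it. We have $B_1-A_1=e_1-dL+O(1/L)$ and $B_2-A_2=e_2+dL+O(1/L)$. So the spare rates on the relay links are

$$B_1-A_1=k_1\omega+\frac{\kappa+O(1)}L,\qquad B_2-A_2=t_3L+k_2\omega+\frac{\kappa+O(1)}L.\tag{8}$$

In state 3 the source sends a further message. Let the quantizations $\hat Y_i$ have noise variance $1/L$, and give this message the per-symbol rate

$$R_3=I(X_0;\hat Y_1,\hat Y_2)=\tfrac12\ln\Big(1+\frac{a_3P}{1+1/L}\Big)=L+\alpha_3+O(1/L).$$

If it can be delivered, the total rate is

$$L+\alpha+\lambda t_3+\mu d+O(L^{-2})=C_*-\big(\lambda(k_1+k_2)+\mu k_1\big)\ell+O(L^{-2}).\tag{9}$$

In state 3, the variance of $Y_i$ given $Y_{\bar i}$ or $\hat Y_{\bar i}$ is $O(1)$. An index for $\hat Y_i$ with such side information therefore has rate $t_3(\frac12\ln L+O(1))\le\omega+O(1/L)$.

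**Case $h_{12}=0$.** Relay 2 sends $\hat Y_2$ to the destination, at rate at most $t_3L+\omega+O(1/L)$. Relay 1 sends $\hat Y_1$, with $\hat Y_2$ as side information. By (8), $k_1=k_2=1$ suffices.

**Case $h_{12}\ne0$.** The source does not know the quantization indices, so it cannot precode against a signal that carries them. We put them in a weak *side codeword*, which every listener decodes and removes first.

Let relay 2 devote a fraction $\zeta$ of its per-symbol power $p=P/(2t_1)$ to the side codeword. The rest goes to a main codeword that carries only source bits, and the source precodes against that codeword. At relay 1 the side codeword has SNR

$$\frac{g_1^2\zeta p}{1+a_1P+g_1^2(1-\zeta)p}=\frac{\zeta\,\big(1+O(\zeta+1/L)\big)}{1+a_1/g_1^2}.$$

For large $P$ its SNR at the destination is higher. The main rate $B_2$ drops by at most $-\frac{t_1}2\ln(1-\zeta)$. Thus a side message of rate $y=O(\ln L/L)$ costs at most $(1+a_1/g_1^2)y+O(1/L)$. The symmetric statement holds for relay 1.

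The state-3 message is delivered in three steps.

1. Relay 2 sends the index of $\hat Y_2$ as a side message. Relay 1 uses $Y_1$ to recover $\hat Y_2$, and decodes the message.
2. Relay 1 returns part of the message as a side message, of rate $t_3\big(R_3-\frac12\ln(1+a_2P)\big)=O(1/L)$. Relay 2 can now decode the rest from $Y_2$.
3. Relay 2 forwards the message in its main codeword, at rate $t_3L+O(1/L)$.

By (8), $k_1=0$ and $k_2=1+a_1/g_1^2$ suffice. In both cases, (9) is the lower bound of Theorem 1.

**Cut-set bound.** Take independent Gaussian inputs and $k_1=k_2=0$. The cuts are at least the right sides of (2)–(4) without $\varepsilon_i$. By (8), the smallest is (2), which equals $C_*+O(L^{-2})$.

### 4.2 Regime B

Here a decode-and-forward scheme of the type used in [1] suffices. Take $t_3=0$ and $E_i=s_i/2$, and put $d=t_2-t_1$.

Suppose first that $\delta>0$. In state 4, let $U_c$ and $U_p$ be independent unit-power codewords, carrying a common message and a private message of relay 2. The relays send

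$$X_1=\sqrt{b_1P/b_3}\;U_c,\qquad X_2=\sqrt{b_2P/b_3}\,\big(\sqrt{1-1/L}\;U_c+L^{-1/2}U_p\big).$$

Decoding $U_c$ and then $U_p$ gives per-symbol rates with

$$r_c=\tfrac12\ln L+O(1),\qquad r_c+r_p=L+\beta_3+O(1/L).$$

Choose $dL=e_1-\omega-\kappa/L$ and $t_4L=\delta-\omega-2\kappa/L$. For large $\kappa$,

$$\begin{aligned}A_1-B_1&=e_1-dL+O(1/L)\ \ge\ t_4r_c,\\ A_2-B_2&=e_2+dL+O(1/L)\ \ge\ t_4(r_c+r_p).\end{aligned}\tag{10}$$

So each relay receives everything it has to forward. All relay signals are known to the source, so dirty paper coding applies.

Taylor expansion gives $B_i=t_{\bar i}(L+\beta_i)+\frac12(\frac12-F_i-t_{\bar i})+O(L^{-2})$, and here $F_1+F_2=t_4$. The total rate is therefore

$$B_1+B_2+t_4(r_c+r_p)=L+\beta+\lambda t_4+\mu d+O(L^{-2})=C_*-(\lambda+\mu)\ell+O(L^{-2}).$$

**Cut-set bound.** Keep these inputs and $d$, but take $t_4L=\delta-2\kappa/L$. The destination cut is then $C_*-\mu\ell+O(L^{-2})$. The source cut is no smaller, because $A_1+A_2-B_1-B_2=\delta+O(1/L)$. The two mixed cuts are at least $A_i+B_{\bar i}+t_4(L-\frac12\ln L-O(1))$. By the equalities in (10), they are no smaller either.

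**The case $\delta=0$.** Here $\tau=\tau_0>0$. Take $t_4=0$ and replace $\tau$ by $\tau-\kappa'/L$. For a large constant $\kappa'$, the new values $e_i'=e_i+O(1/L)$ satisfy $e_1'+e_2'\ge2\kappa/L$. The choice $dL=e_1'-\kappa/L$ then gives $A_i\ge B_i$ for both $i$. Hence

$$R_{\rm DPC}\ge L+\beta+\mu d-O(L^{-2})=C_*-O(L^{-2})\qquad(\delta=0).\tag{11}$$

## 5. Converse in regime A

The idea is as follows. To approach the source cut, the relays must describe their state-3 noise finely, and this description uses up the second hop.

To prove it, we change the joint law of the relay observations while preserving what the destination sees, in the spirit of Sato [17]. The use of transport couplings in relay converses comes from [7]. Here both marginals may be non-Gaussian, and we must also control what the relays tell each other.

### 5.1 A coupling lemma

**Lemma 2.** Let $S_1,S_2\in\mathbb R^m$ be square-integrable and independent given $K$. Suppose that

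$$\mathbb E\operatorname{tr}\operatorname{Cov}(S_i|K)\le m,\qquad h(S_i|K)\ge\tfrac m2\ln2\pi e-mr_i.$$

For every $0\le\rho\le\frac12$ there is a pair $(S_1',S_2')$ such that $(K,S_i')$ has the law of $(K,S_i)$ for each $i$, and

$$I(S_1';S_2'|K)\le m\rho^2,\qquad \mathbb E\langle S_1',S_2'\rangle-\mathbb E\langle S_1,S_2\rangle\ge m\big(\rho e^{-r_1-r_2}-\rho^2\big).$$

*Proof.* Fix the value of $K$. Let $S$ be either vector, with coordinates $S^{(1)},\dots,S^{(m)}$.

We use the Knothe–Rosenblatt map. Given the earlier coordinates, let $p$ be the conditional density of $S^{(j)}$. Let $\psi$ be the nondecreasing map carrying $p$ to the standard normal density $\varphi$, and put $N^{(j)}=\psi(S^{(j)})$. Then $N$ is a standard Gaussian vector, and $S^{(j)}$ is a function of $N^{(1)},\dots,N^{(j)}$. So $M=\mathbb E[SN^{\mathsf T}]$ is lower triangular.

Given the earlier coordinates,

$$\mathbb E[S^{(j)}N^{(j)}]=\int\mathbb E\big[N^{(j)}\mathbf 1\{S^{(j)}>s\}\big]ds=\int\varphi(\psi(s))\,ds\ \ge\ \mathbb E\frac{\varphi(N^{(j)})}{p(S^{(j)})}.$$

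Average over the earlier coordinates, apply Jensen's inequality, and multiply over $j$. This gives

$$\det M\ge\exp\big(h(S)-\tfrac m2\ln2\pi e\big).$$

Thus $S_i=\mathbb ES_i+M_iN_i+\Xi_i(N_i)$, where $\Xi_i$ has only Hermite components of degree at least two. By polar decomposition, choose an orthogonal $Q$ such that $QM_2^{\mathsf T}M_1$ is positive definite. Make $N_1,N_2$ jointly Gaussian with $\mathbb E[N_1N_2^{\mathsf T}]=\rho Q$, and let $S_i'$ be the resulting vectors. Their mutual information is at most $-\frac m2\ln(1-\rho^2)\le m\rho^2$.

Hermite components of different degrees are uncorrelated, and those of degree $k$ have correlation at most $\rho^k$ in absolute value. Hence

$$\mathbb E\langle S_1'-\mathbb ES_1,\,S_2'-\mathbb ES_2\rangle\ge\rho\operatorname{tr}(QM_2^{\mathsf T}M_1)-\frac{\rho^2}2\sum_i\operatorname{tr}\operatorname{Cov}(S_i).$$

By the AM–GM inequality, the first trace is at least $m(\det M_1\det M_2)^{1/m}$. Now average over $K$ and apply Jensen's inequality again. ∎

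### 5.2 The price of forwarding noise

Strengthen the destination. In state 4, let it observe $\sqrt{2b_1}X_1$ and $\sqrt{2b_2}X_2$ separately, in independent unit noises. Their sum divided by $\sqrt2$ is $Y$. Its observation is now $T=(T_1,T_2)$, where $T_i$ is a noisy version of the signal of relay $i$ alone. Bounds (3) and (4) hold for $T$, with state-4 terms $O(t_4L+1/P)$.

Put $\xi=(V_1,V_2,T)$, so that $\mathsf h(\xi|W)=0$. Define the nonnegative quantities

$$J=\mathsf h(T|W),\qquad J_i=\mathsf h(V_{\bar i},T|W).$$

Let $v_1=a_1P$, and $v_k=a_kP/(1-\mu/L)$ for $k=2,3$. Let $q$ be the density $\xi$ would have if the source sent independent $\mathcal N(0,(v_k-1)/a_k)$ symbols in state $k$, with the relay functions unchanged. Define

$$\Sigma=\frac{\mathbb E[-\ln q(\xi)]-h(\xi|W)}n=\sum_{k=1}^3\Big[\frac{t_k}2(\ln v_k-1)+\frac{t_k+a_kPE_k}{2v_k}\Big],\qquad G=\Sigma-R.$$

The expectation is under the actual code. By (1) and (2), $G\ge0$.

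Put $d=t_1-t_2$ and

$$\theta=\tfrac12(E_2+E_3-t_2-t_3),\qquad \sigma=\delta-t_3L,\qquad\sigma_1=e_1+\theta-dL.$$

Expanding $\Sigma$ and using $\sum E_k\le1$ gives

$$\Sigma\le L+\alpha+\lambda t_3+\mu d-\mu\theta/L-t_4(L-O(1))+O(L^{-2}).$$

Equivalently,

$$\Delta\ge G+\frac{\lambda\sigma+\mu\sigma_1}L+t_4(L-O(1))-O(L^{-2}).\tag{12}$$

By (1) with $v=a_2P$, we have $A_2+\phi(t_3,a_2PE_3)\le(t_2+t_3)(L+\alpha_2)+\theta+O(1/P)$. Together with (3)–(6), this gives

$$R+J\le\mathsf h(T)\le L+\alpha+\sigma+O(t_4L+1/L),$$

$$R+J_1\le\mathsf h(V_2,T)\le L+\alpha+\sigma_1+O(t_4L+1/L).$$

Recall that $R\ge L+\alpha-O(1/L)$ and $J\ge0$. Up to errors $O(t_4L+1/L)$, we get $\sigma\ge\max(J,|\sigma|)$ and $\sigma_1\ge J_1$. Substitute these in (12), where the term $t_4(L-O(1))$ absorbs the resulting $O(t_4)$:

$$\Delta\ge G+\frac{\lambda\max(J,|\sigma|)+\mu J_1}{L}-O(L^{-2}).\tag{13}$$

The same argument with $J$ and $J_1$ replaced by zero uses only cut bounds. It gives $C_{\rm cut}\le C_*+O(L^{-2})$.

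### 5.3 Recoupling the relays

Let $S_i$ be the state-3 part of $V_i$. Expanding the squares in $q$ gives

$$-\ln q(\xi)=f_1(V_1,T_1)+f_2(V_2,T_2)-\Gamma(\xi),$$

$$\Gamma=\chi\langle S_1,S_2\rangle+\sum_{i=1}^2\frac{g_i}{v_i}\langle Y_i,X_{\bar i}\rangle_{\text{state }i},\qquad \chi=\frac{\sqrt{a_1a_2}}{a_3}\Big(1-\frac1{v_3}\Big)\in[c,\tfrac12].$$

Here $X_i$ is regarded as a function of $V_i$.

Suppose $(W,\xi')$ has the same marginals as $(W,\xi)$ on each of $(W,T)$, $(V_1,T_1)$ and $(V_2,T_2)$. Then

$$nR\le I(W;T)\le I(W;\xi')\le\mathbb E[-\ln q(\xi')]-h(\xi'|W).$$

The expectations of $f_1$ and $f_2$ are unchanged, so

$$nG\ge\mathbb E\Gamma(\xi')-\mathbb E\Gamma(\xi)+h(\xi'|W)-h(\xi|W).\tag{14}$$

The law of $\xi'$ need not come from any code. We make three choices of it.

**(a) Remove the dependence between the relays.** Keep $(W,T)$, and draw $V_1',V_2'$ independently from their conditional laws given $(W,T)$. The entropy increases by

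$$I(V_1;V_2|W,T)=n(J_1+J_2-J).$$

The change in $\mathbb E\Gamma$ is a weighted sum of conditional covariances given $(W,T)$. The expected conditional variance of a coordinate of $S_i$ is at most 1. In state $i$, that of $X_{\bar i}$ is at most $1/b_{\bar i}$, and that of $Y_i$ is at most $1+g_i^2/b_{\bar i}$. By Cauchy–Schwarz, the change has magnitude at most $n(t_3+O(1/P))$. So (14) gives

$$J_1+J_2\le J+G+t_3+O(1/P).\tag{15}$$

**(b) Correlate the state-3 observations.** Assume $t_3>0$ and put $r_i=J_i/t_3$. Let $K$ consist of all coordinates of $(W,\xi)$ other than $S_1$ and $S_2$.

Given $W$, the density of $\xi$ is a product of Gaussian factors, one for each received symbol. No factor involves both $S_1$ and $S_2$; this is why we split the destination. Hence $S_1$ and $S_2$ are independent given $K$.

Let $Y_1^{(1)}$ be the state-1 part of $V_1$. Given $(W,V_2)$ it is a known translate of its noise, so $\mathsf h(Y_1^{(1)}|W,V_2,T)\le0$. Therefore

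$$\mathsf h(S_1|K)=\mathsf h(S_1|K,S_2)=\mathsf h(\xi|W)-J_1-\mathsf h(Y_1^{(1)}|W,V_2,T)\ge-J_1.\tag{16}$$

Likewise $\mathsf h(S_2|K)\ge-J_2$. Since $K$ contains $W$, the covariance hypothesis of Lemma 2 holds with $m=nt_3$.

Apply the lemma with $\rho=\frac14\chi e^{-r_1-r_2}$. The laws of $(K,S_1)$ and $(K,S_2)$ are preserved. So are the marginals required for (14), and the expectations of the other terms of $\Gamma$. We obtain

$$G\ge t_3\big(\chi\rho e^{-r_1-r_2}-2\rho^2\big)=\tfrac18\chi^2t_3\,e^{-2(r_1+r_2)}.\tag{17}$$

**(c) No inter-relay link.** If $h_{12}=0$, then $(V_1,T_1)$ and $(V_2,T_2)$ are independent given $W$. Take $K'=(W,T_1)$. Then $\mathsf h(S_2|K')=0$, and $\mathsf h(S_1|K')\ge-J_1$ by (16).

Recouple $S_1,S_2$ given $K'$ by Lemma 2. Then, independently, draw the rest of $V_1$ from its law given $(K',S_1)$, and the rest of $(V_2,T_2)$ from its law given $(K',S_2)$. This preserves the laws of $(K',V_1)$ and $(K',V_2,T_2)$, and lowers the entropy by $I(S_1';S_2'|K')$. As in (17), $G\ge\frac18\chi^2t_3e^{-2r_1}$. By symmetry,

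$$G\ge\tfrac1{16}\chi^2t_3\big(e^{-2r_1}+e^{-2r_2}\big).\tag{18}$$

### 5.4 Conclusion

We may assume $\Delta\le(2\lambda+\mu)\ell$, since otherwise both converses hold. Then (13) gives $G=O(\ln L/L^2)$ and $t_3=\delta/L+O(\ln L/L^2)$. By (13) and (15),

$$\Delta\ge G+t_3\,\frac{(\lambda+\mu)r_1+\lambda r_2}L-O(L^{-2}).$$

Insert (17), drop the nonnegative term $\mu r_1$, and apply (7) with $r=r_1+r_2$. This gives $\Delta\ge\lambda\ell-O(L^{-2})$.

If $h_{12}=0$, insert (18) and apply (7) to $r_1$ and $r_2$ separately. This gives $\Delta\ge(2\lambda+\mu)\ell-O(L^{-2})$. Theorem 1 is proved in regime A.

## 6. Converse in regime B

Define $\nu\ge0$ and $r$ by

$$\sum_{\text{state }4}\mathbb E\big(\sqrt{b_2}X_1-\sqrt{b_1}X_2\big)^2=nt_4\nu P,\qquad e^{-2r}=\nu+1/P,$$

with $\nu=0$ if $t_4=0$. Thus $\frac12\ln(1+\nu P)=L-r$.

The received signal energy in state 4 is exactly $nP\big(b_3(F_1+F_2)-t_4\nu\big)$. Use this in (4), and apply (1) with $v=b_2P,\ b_1P,\ b_3P$ in states 1, 2, 4 respectively. With $d=t_2-t_1$,

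$$R\le L+\beta+\lambda t_4+\mu d-\frac{t_4e^{-2r}}{2b_3}-t_3(L-O(1))+O(1/P).\tag{19}$$

Put

$$u_i=\frac{2E_i}{E_1+E_2},\quad \hat e_i=\tfrac14\ln\frac{a_iu_i}{b_i},\quad\sigma=\hat e_1+\hat e_2-t_4L,\quad\sigma_1=\hat e_1-dL.$$

By (5), $A_i\le t_iL+\beta_i/2+\hat e_i+O(1/L)$. Let $\eta$ denote errors $O(t_3L+1/L)$; these include all state-3 terms. Since $R\ge L+\beta-O(1/L)$, bound (2) gives

$$\sigma\ge-\eta.\tag{20}$$

We next use Ozarow's auxiliary-noise technique, as applied to diamond networks in [11, 12]. Form $U$ from $Y$ by adding independent noise of variance $\nu P$ in state 4 only.

In state 4, the residual $U-(b_3/\sqrt{b_i})X_i$ has average second moment $1+\nu P+(b_{\bar i}/b_i)\nu P$. The proof of (3), using this residual, gives

$$\mathsf h(V_i,Y)\le\mathsf h(V_i,U)\le A_i+B_{\bar i}+t_4(L-r)+\eta.\tag{21}$$

Taking $i=1$ and using (6), we get

$$\sigma_1\ge t_4r-\eta.\tag{22}$$

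The noise in $U$ is independent of $(V_1,V_2)$. Hence

$$\mathsf h(V_1,V_2,U)=\mathsf h(V_1,V_2)+t_4(L-r)\ge R+t_4(L-r).$$

Also $\mathsf h(U)\ge\mathsf h(Y)\ge R$. Since $I(V_1;V_2|U)\ge0$,

$$2R+t_4(L-r)\le\mathsf h(V_1,U)+\mathsf h(V_2,U).$$

By (21) and (6), this yields $2R\le2(L+\beta)+\sigma-t_4r+\eta$. Therefore

$$\sigma\ge t_4r-\eta.\tag{23}$$

Let $\lambda_*=\lambda$ if $\tau=\tau_1$. Otherwise let $\lambda_*=\mu(1-\tau)/(2\tau)$, which exceeds $\lambda$. In both cases $\lambda_*\delta=\lambda\delta$, and (19) remains true with $\lambda_*$ in place of $\lambda$.

On $u_1+u_2=2$, the function $(\lambda_*+\mu)\ln u_1+\lambda_*\ln u_2$ is strongly concave with its maximum at $(s_1,s_2)$. So

$$\lambda_*(\hat e_1+\hat e_2)+\mu\hat e_1\le\lambda\delta+\mu e_1-c(u_1-s_1)^2.$$

Substitute this and (20), (22), (23) into (19). The term $t_3(L-O(1))$ absorbs the $O(t_3)$ errors, and

$$\Delta\ge\frac{c(u_1-s_1)^2+\lambda_*\max(|\sigma|,t_4r)}L+t_4\Big(\frac{\mu r}L+\frac{e^{-2r}}{2b_3}\Big)-O(L^{-2}).\tag{24}$$

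By (5) and (7), the second term is at least $-O(L^{-2})$. This proves the converse when $\delta=0$.

If $\delta>0$, then $\lambda_*=\lambda$, and we may assume $\Delta\le(\lambda+\mu)\ell$. Then (24) gives $(u_1-s_1)^2+|\sigma|=O(\ln L/L)$, so $t_4L=\delta+O(\sqrt{\ln L/L})$. Bound the maximum in (24) below by $t_4r$, and apply (7) with $w=\lambda+\mu$. This gives $\Delta\ge(\lambda+\mu)\ell-O(L^{-2})$.

Inequalities (19), (20) and (22) are second-moment bounds on individual cuts, so they also apply to $C_{\rm cut}$. They give (24) with the maximum replaced by $|\sigma|$. The same argument with $w=\mu$ yields $C_{\rm cut}\le C_*-\mu\ell+O(L^{-2})$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

In the definition of $R_{\rm DPC}$, take $E_i=\frac12$ and choose $t_1$ so that $A_1=B_1$. Then $(t_1-t_2)L=\frac14\ln(b_1/a_1)+O(1/L)$, and the rate is $\min(A_1+A_2,B_1+B_2)$. So for all gains,

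$$R_{\rm DPC}\ge L+\min(\alpha,\beta)-O(1/L).$$

In regime A this choice gives $C_*-\lambda\delta/L+O(L^{-2})$.

### Part 1

In regime A, $t_3=0$ forces $\sigma=\delta$. Then (13) gives $\Delta\ge\lambda\delta/L-O(L^{-2})$.

SSRD uses a broadcast code in state 3, whose sum rate is at most $\phi(t_3,a_1PE_3)$. By (1), its rate has $G\ge t_3(\alpha_3-\alpha_1)-O(1/P)$. Either $t_3L\ge\delta/2$ or $|\sigma|\ge\delta/2$, so (13) gives $\Delta=\Omega(1/L)$.

In regime B, $t_4=0$ forces $\sigma=\hat e_1+\hat e_2$. This tends to $\delta>0$ as $u_1\to s_1$, so (24) gives $\Delta=\Omega(1/L)$.

Comparing these bounds with Theorem 1 proves part 1.

### Part 2

For $p\in[0,1]^2$, let

$$\Lambda=\sum_{i=1}^2\big[p_iA_i+(1-p_i)B_i\big].$$

This is concave in $(t_1,t_2,E_1,E_2,F_1,F_2)$ and affine in $p$. On the set defining $R_{\rm DPC}$, the minimax theorem gives a saddle point with value $R_{\rm DPC}$. Fix its $p$.

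The maximizing parameters satisfy the cut bounds with $R=R_{\rm DPC}$. By (5), (11) and the cut-set form of (24), they have $t_i\to\frac12$ and $E_i\to s_i/2$. At the saddle point, therefore,

$$\partial_{E_i}A_i\to\frac1{2s_i},\quad\partial_{t_i}A_i=L+O(1),\quad\partial_{t_{\bar i}}B_i=L+\beta_i-\tfrac12+o(1),\quad\partial_{F_i}B_i\to-\tfrac12.$$

Stationarity gives common values $\pi_E=\partial_{E_1}\Lambda=\partial_{E_2}\Lambda$ and $\pi_t=\partial_{t_1}\Lambda=\partial_{t_2}\Lambda$. These two equations read

$$p_1-p_2=(\tau+o(1))(p_1+p_2),\qquad (p_1-p_2)L=\mu+O(p_1+p_2)+o(1).$$

Here $\tau,\mu>0$. It follows that $p_1>p_2$ for large $P$, and

$$p_1=\Theta(1/L),\qquad p_2L\to\lambda_*,\qquad\pi_E=\Theta(1/L),\qquad\pi_t=L+\beta-\tfrac12+o(1).$$

Now take any code and put $F=F_1+F_2$. Add (2), (3) with $i=1$, and (4), with weights $p_2$, $p_1-p_2$ and $1-p_1$:

$$R\le\Lambda+p_1\phi(t_3,a_3PE_3)+(1-p_2)\phi(t_4,b_3PF)+\varepsilon_1.$$

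By concavity, $\Lambda$ lies below its tangent plane at the saddle point. So for some $\pi_F=\frac12+o(1)$,

$$\Lambda\le R_{\rm DPC}-\pi_t(t_3+t_4)-\pi_EE_3-\pi_FF.$$

Apply (1) with $v=p_1a_3P/(2\pi_E)$ and with $v=(1-p_2)b_3P/(2\pi_F)$:

$$p_1\phi(t_3,a_3PE_3)\le\pi_EE_3+O(t_3),$$

$$(1-p_2)\phi(t_4,b_3PF)\le\pi_FF+t_4\big(\pi_t+\lambda-\lambda_*+o(1)\big).$$

Combining the last four displays,

$$R\le R_{\rm DPC}-t_3(L-O(1))-t_4(\lambda_*-\lambda-o(1))+\varepsilon_1.$$

Since $\lambda_*>\lambda$, we get $R\le R_{\rm DPC}+\varepsilon_1$ for all large $P$. Finally, $\varepsilon_1=O(1/P)$, and $\varepsilon_1=0$ when $h_{12}=0$.

### Part 3

If $\tau_0=\tau_1$, use (11) and Theorem 1.

Suppose $\alpha=\beta$. Applying (1) to (2) and (4), and using (5), gives

$$R\le L+\alpha-L\max(t_3,t_4)+O(1/L).$$

Hence $z=t_3+t_4=O(L^{-2})$.

Consider successive relaying with $t_i'=t_i+z/2$, $E_i'=E_i+E_3/2$ and $F_i'=0$. Increase the energies first and then the times. Along the way, the energy derivatives of the link rates are bounded below by a positive constant. By (5), the time derivatives are at least $L-O(1)$. So for some $c>0$,

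$$A_i'\ge A_i+zL/2+cE_3-O(z),\qquad B_i'\ge B_i+zL/2+cF_i-O(z).$$

Apply (1) with $v$ a large multiple of $P$. Each state-3 term in Lemma 1 is at most $t_3L+cE_3+O(t_3)$. Each state-4 term is at most $t_4L+O(t_4)$ plus $c$ times the sum of the $F_i$ appearing in it. Therefore

$$R\le\min\{A_1'+A_2',\ A_1'+B_2',\ B_1'+A_2',\ B_1'+B_2'\}+O(z+1/P)\le R_{\rm DPC}+O(L^{-2}).\qquad∎$$
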